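\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{exa}[lemma]{Example}

\newcommand{\mr}{\mathrm}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Dor}{\mathcal{O}p^{^\mathrm{Zzz...}}}
\newcommand{\Nil}{\mathcal{O}p^{^\mathrm{nilp}}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[The irreducibility problem for dormant $\mathrm{PGL}_2^{(N)}$-opers]
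{The irreducibility problem for dormant $\mathrm{PGL}_2^{(N)}$-opers: \\
a counterexample and a short proof \\ of a corrected statement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem stated by Wakabayashi asserts that the moduli space of pointed stable curves with a dormant $\mathrm{PGL}_2$-oper of level $N$ and prescribed radii is irreducible. We show that this is false for all $N \geq 2$ and $p \geq 5$: the space can be disconnected. We then prove that at most one of its components dominates the moduli space of curves. This gives the irreducibility whenever the finiteness assumed in the original proof holds. For $N=1$, we also give a brief proof that any two components of the nilpotent locus meet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\it $\PGL_2$-oper} on an algebraic curve is a coordinate-free form of a second-order linear differential equation. In characteristic $p$, it is called {\it dormant} if its $p$-curvature vanishes, and {\it nilpotent} if its $p$-curvature is nilpotent. Both kinds were studied by Mochizuki in $p$-adic Teichm\"uller theory (cf.~\cite{Moc1}, \cite{Moc2}). Replacing the connection by an action of differential operators of level $N-1$ leads to the {\it $\PGL_2^{(N)}$-opers} of Wakabayashi (cf.~\cite{Wak2}).

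Fix an odd prime $p$, a pair $(g,r)$ with $2g-2+r>0$, and an $r$-tuple $\rho$ of elements of $\Xi_N := (\mbZ/p^N\mbZ)^\times/\{\pm 1\}$. Let
\[
\Dor_{N,\rho,g,r} \subseteq \Nil_{N,\rho,g,r}
\]
be the stacks of $r$-pointed stable curves of genus $g$ with a dormant, respectively $p^N$-nilpotent, $\PGL_2^{(N)}$-oper of radii $\rho$. Write $\Pi : \Dor_{N,\rho,g,r} \to \Mb_{g,r}$ for the projection. The main theorem of \cite{Wak1} makes two assertions about these stacks, when they are nonempty:
\begin{itemize}
\item[(I)] any two irreducible components of $\Nil_{N,\rho,g,r}$ intersect;
\item[(II)] $\Dor_{N,\rho,g,r}$ is irreducible.
\end{itemize}
The case $N=1$ is taken there from \cite[Chapter II, Theorems 1.12 and 2.8]{Moc2}. Assertion (II) has since been used in \cite{AMW}.

This paper began as a search for a simpler proof. We cannot give one at full strength, because both assertions are false in general.

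\begin{intthm}[cf.~Section \ref{S3}] \label{ThA}
Let $p \geq 5$ and
\[
\rho = \left(\tfrac{p+1}{4}, \tfrac{p+1}{4}, \tfrac{p+1}{4}, \tfrac{3p-1}{4}\right).
\]
For every $N \geq 2$, the stack $\Dor_{N,\rho,0,4}$ has at least $\frac{p-1}{2}$ connected components. For every $N \geq 3$, so does $\Nil_{N,\rho,0,4}$.
\end{intthm}

The argument of \cite{Wak1} relies on the finiteness of $\Pi$, which is quoted from \cite{Wak2} as \cite[Theorem 3.8, (ii)]{Wak1}. This finiteness fails in our example. The current version of \cite[Theorem C]{Wak2} asserts it only near totally degenerate curves, and that weaker statement suffices for the following correction.

\begin{intthm}[cf.~Theorems \ref{main} and \ref{nilp}] \label{ThB}
Let $p$, $(g,r)$, and $\rho$ be arbitrary.
\begin{itemize}
\item[(i)] Assertion {\rm (I)} holds for $N=1$.
\item[(ii)] For every $N$, at most one irreducible component of $\Dor_{N,\rho,g,r}$ dominates $\Mb_{g,r}$. In particular, assertion {\rm (II)} holds whenever $\Pi$ has finite fibers, as it does for $N=1$.
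\end{itemize}
\end{intthm}

We make no claim about (I) for $N=2$.

Part (i) follows from the nonvanishing of one Chern number, with no degeneration. The proof of (ii) needs neither nilpotent opers, nor a Hitchin--Mochizuki morphism, nor the cohomological computations of \cite[Section 3]{Wak1}. Its main case is $(g,r)=(0,4)$. There, a cross-ratio turns the generic fiber of $\Pi$ into a curve in $\mbP^1 \times \mbP^1$. This curve is smooth outside three points, and an intersection count at those points shows that it is irreducible.

Several ideas come from earlier work. The reduction to one-dimensional moduli spaces is that of Mochizuki and \cite{Wak1}, and our proof of (i) extends their degree argument from dimension one to all dimensions. The dictionary of Section \ref{S2} is a pointed form of Hoshi's Frobenius-projective structures (cf.~\cite{Hos}; see also \cite{Wak4}, \cite{Wak5}). Osserman observed that tame rational functions with fixed ramification can move in families $\phi + cx^p$, and then exist only for special ramification points (cf.~\cite[Section 5]{Oss}). Theorem \ref{ThA} rests on this phenomenon, and we also use his substitution $e \mapsto p-e$. In characteristic zero, the irreducibility of the analogous Hurwitz spaces was proved by group theory in \cite{LiOs}.

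\subsection*{Notation and Conventions}

We work over an algebraically closed field $k$ of odd characteristic $p$, and we put $q := p^N$. In Sections \ref{S2}--\ref{S4}, an unqualified ``oper'' is a dormant $\PGL_2^{(N)}$-oper. We write $\mbF_a$ for the Hirzebruch surface of invariant $a$. Its sections have self-intersection $-a$ or $a+2j$ with $j \geq 0$. We identify $\mathcal{M}_{0,4}$ with $B := \mbP^1 \setminus \{0,1,\infty\}$, the marked points being $(0,1,\lambda,\infty)$. The cross-ratio is normalized to take the value $\lambda$ on this quadruple.

\section{Preliminaries on dormant $\PGL_2^{(N)}$-opers} \label{S2}

This section states the results that we quote on the moduli space, and then translates opers on smooth curves into rational functions.

\subsection{The moduli space}

For $\xi \in \Xi_N$ and $1 \leq j \leq N$, let $e^{(j)}(\xi)$ be the odd integer in $(0,p^j)$ congruent to $\pm 2\xi$ modulo $p^j$. A triple in $\Xi_N$ is {\bf balanced} if, for every $j$, its three integers $e^{(j)}$ satisfy the strict triangle inequalities and have sum $<2p^j$. With $e^{(N)}=2s+1$, these triples form the set ${}^\dagger C_N$ of \cite[Section 1.6]{Wak2}.

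\begin{thm}[cf.~{\cite[Theorems B and C, and Chapter 10]{Wak2}}] \label{input}
\
\begin{itemize}
\item[(i)] $\Dor_{N,\rho,g,r}$ is a smooth Deligne--Mumford stack of finite type and pure dimension $3g-3+r$. The morphism $\Pi$ is finite and \'etale over a neighborhood of each point classifying a totally degenerate curve.
\item[(ii)] The pull-back of $\Pi$ along a clutching morphism $\prod_j \Mb_{g_j,r_j} \to \Mb_{g,r}$ is the disjoint union of the products $\prod_j \Dor_{N,\rho^j,g_j,r_j}$, taken over all ways of giving each new node a radius, the same on both branches.
\item[(iii)] $\Dor_{N,\rho,0,3}$ is one point if $\rho$ is balanced, and is empty otherwise.
\end{itemize}
\end{thm}

The proof of Theorem \ref{ThA} does not use this theorem.

\subsection{Opers as rational functions}

Let $(X; x_1, \dots, x_r)$ be a smooth pointed curve over an algebraically closed field $\kappa \supseteq k$, with function field $K$. Let $\partial$ denote a local generator of its logarithmic tangent sheaf. We use the following standard description (cf.~\cite[Chapters 4--6]{Wak2}, recalled in \cite[Sections 2.4, 3.1, and 3.2]{Wak1}).

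An oper is the projectivization of a triple $(\mcF, \nabla, \mcL)$. Here $\mcF$ is a rank $2$ bundle, $\nabla$ is an action of the logarithmic differential operators of level $N-1$ with zero $p^N$-curvature, and $\mcL$ is a line subbundle such that $v, \nabla_\partial v$ is a basis of $\mcF$ for each local generator $v$ of $\mcL$. Away from the marked points, $(\mcF,\nabla)$ is locally trivial by Cartier descent. Its completion at $x_i$ is $t^a\kappa[\![t]\!] \oplus t^b\kappa[\![t]\!]$ with the standard action, and the radius is $\rho_i = \pm\frac{a-b}{2}$.

Let $\phi \in K \setminus K^q$, and let $t^m$ be the first term with $q \nmid m$ in its Laurent expansion at a point $x$. The orders at $x$ of the nonzero elements of $K^q + K^q\phi$ are the integers congruent to $0$ or $m$ modulo $q$. Acting on $\phi$ by $\PGL_2(K^q)$ only multiplies this space by a function. Hence $\pm m \bmod q$ is an invariant of the orbit of $\phi$, which we call its {\bf exponent} at $x$. The same reasoning applies over the completion of $K$.

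Given $\rho$, choose integers $0<e_i<q$ with $e_i \equiv \pm 2\rho_i$. Put $e_x := e_i$ if $x = x_i$, and $e_x := 1$ if $x$ is unmarked. An orbit has exponent $\pm e_x$ at $x$ exactly when it contains a function of order $e_x$ at $x$. We call such a function a {\bf chart} at $x$.

\begin{lemma} \label{charts}
Two charts at $x$ in the same orbit are related by $\psi = \frac{a\phi+b}{c\phi+d}$, where $\left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right) \in \mr{GL}_2(\mcO_{X,x} \cap K^q)$ and $b(x)=0$.
\end{lemma}

\begin{proof}
Modulo $q$, the terms $a\phi$ and $c\phi$ have order $e_x$, while $b$ and $d$ have order $0$. Since $e_x \not\equiv 0, -e_x$, the quotient has order $e_x$ only if $a\phi$ and $d$ are the leading terms and $\ord a = \ord d$. Scale so that $d=1$. Then $a$ is a unit, $\ord b > e_x$, and $\ord c > -e_x > -q$, whence $\ord c \geq 0$.
\end{proof}

\begin{prop} \label{dict}
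Opers of radii $\rho$ on $X$ correspond bijectively to $\PGL_2(K^q)$-orbits with exponent $\pm 2\rho_i$ at each $x_i$ and $\pm 1$ elsewhere. Reduction to level $j$ sends the orbit of $\phi$ to its $\PGL_2(K^{p^j})$-orbit.
\end{prop}

\begin{proof}
In a horizontal basis of the generic fiber of $\mcF$, the line $\mcL$ is spanned by some $(1,\phi)$. The orbit of $\phi$ records exactly the generic fiber of the oper, compatibly with level reduction. At an unmarked point, the condition on $\mcL$ says that it defines an \'etale map to $\mbP^1$, so the exponent is $\pm1$. At $x_i$, it forces $v=(u_1t^a, u_2t^b)$ with units $u_1,u_2$, so the exponent is $\pm(a-b) = \pm2\rho_i$.

Suppose that the basis is chosen so that $\phi$ is a chart at $x$, and that $h \cdot (1,\phi)$ generates $\mcL_x$. Then $\partial h/h$ is regular at $x$. This is automatic if $x$ is marked; otherwise it holds because $\det \mcF_x = h^2\mcO_{X,x}$ is stable under $\partial$. Therefore $\mcF_x = h \cdot (\mcO_{X,x} \oplus \mcO_{X,x}\,\partial\phi)$, and the orbit determines the oper.

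Conversely, take an orbit with the stated exponents and a chart $\phi$ at $x$. Near $x$, the lattice $\mcO_X \oplus \mcO_X\,\partial\phi \subseteq K^2$ equals $\mcO_X^2$, or $\mcO_X \oplus t^{e_i}\mcO_X$ if $x=x_i$. With the standard action and the line spanned by $(1,\phi)$, it defines an oper near $x$. At each nearby point $x'$, the function $\phi - \phi(x')$ is a chart. So these local opers glue by Lemma \ref{charts}.
\end{proof}

\subsection{The ruled surface of an oper} \label{SSP}

Let $X^{(N)}$ be the curve with function field $K^q$. The transition matrices between charts define a ruled surface $P \to X^{(N)}$. Each chart gives a local fiber coordinate $z$ on $P$. By Lemma \ref{charts}, the point $z=0$ over $x_i$ is independent of the chart at $x_i$, and we mark this point. The marked surface $P$ depends only on the oper and on the choice of the $e_i$.

Suppose now that $X=\mbP^1$ and $\sum_i(e_i-1)=2n-2$ for an integer $n$. By a {\bf cover}, we mean a map $\phi : X \to \mbP^1$ with ramification index $e_x$ at every point $x$; its degree is $n$. A cover defines an oper, whose surface $P$ is a product with marked points $\phi(x_i)$.

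\begin{lemma} \label{cover}
If $n<q$, then every oper of radii $\rho$ on $X=\mbP^1$ comes from a cover.
\end{lemma}

\begin{proof}
The charts form a section of the pull-back of $P$ to $X$. Its derivative maps the tangent bundle of $X$ to its normal bundle and has divisor $\sum_i (e_i-1)x_i$. So its self-intersection is $2n$. If $P \cong \mbF_a$, then the pull-back is $\mbF_{qa}$, and hence $a$ is even and $qa \leq 2n < 2q$. Thus $P$ is a product, and the section is the graph of a cover.
\end{proof}

\section{A disconnected moduli space of dormant $\PGL_2^{(N)}$-opers} \label{S3}

In this section, $p \geq 5$ and $\rho$ is as in Theorem \ref{ThA}.

\begin{prop} \label{hasse}
Let $N \geq 2$ and $\lambda \in B(\kappa)$. The curve $(\mbP^1; 0,1,\lambda,\infty)$ carries an oper of radii $\rho$ if and only if the coefficient of $x^{p-1}$ in
\[
f(x) := \big(x(x-1)(x-\lambda)\big)^{\frac{p-1}{2}}
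\]
is zero.
\end{prop}

\begin{proof}
Take $e_1=e_2=e_3=\frac{p+1}{2}$ and $e_4 = \frac{3p-1}{2}$. Then $n = e_4 < p^2 \leq q$. By Lemma \ref{cover}, an oper exists if and only if a cover exists.

A cover is totally ramified at $\infty$, so we may take it to be a polynomial. Its derivative is then a nonzero constant multiple of $f$, and a derivative has no term in $x^{p-1}$.

Conversely, suppose that $f$ has no such term. Since $\deg f<2p-1$, termwise integration gives a polynomial $\phi$ of degree $n$ with $\phi'=f$. As $\frac{p+1}{2}<p$, this polynomial has ramification index $\frac{p+1}{2}$ at $0$, $1$, and $\lambda$. It is therefore a cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
The coefficient in Proposition \ref{hasse} is the Hasse invariant of the Legendre curve. It is a polynomial in $\lambda$ with $\frac{p-1}{2}$ distinct roots, all in $B$ (cf.~\cite{Igu}). So the image of $\Dor_{N,\rho,0,4}$ in $\Mb_{0,4}=\mbP^1$ consists of these roots and possibly some of $0,1,\infty$. It is a finite discrete set with at least $\frac{p-1}{2}$ points, which proves the first assertion.

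If $N \geq 3$, the level $2$ reduction of any $\PGL_2^{(N)}$-oper is dormant, by the definition of $p^2$-curvature. This gives morphisms $\Dor_{N,\rho,0,4} \to \Nil_{N,\rho,0,4} \to \Dor_{2,\rho,0,4}$ over $\Mb_{0,4}$. Hence the same description applies to the image of $\Nil_{N,\rho,0,4}$.
\end{proof}

\begin{exa}
For $p=5$, the covers are the primitives of degree $7$ of $x^2(x-1)^2(x-\lambda)^2$. They exist exactly at the two roots of $\lambda^2+4\lambda+1$. Over each root, the covers $\phi+cx^5$ with $c \in k$ give pairwise distinct opers: by Lemma \ref{charts}, two covers in one orbit differ by a constant M\"obius transformation. So $\Pi$ is not finite.
\end{exa}

\section{The uniqueness of the dominating component} \label{S4}

This section proves Theorem \ref{ThB}, (ii). We treat $(g,r)=(0,4)$ first, deduce the case $(1,1)$, and then pass to general $(g,r)$ by clutching.

\subsection{Frobenius pull-back of marked ruled surfaces}

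Here a {\bf surface} means a ruled surface over a pointed line $(\mbP^1; 0,1,\nu,\infty)$, with one marked point in each of the four marked fibers. Let $P(\mu)$ be the product with marked points $0,1,\mu,\infty$. A surface is {\bf general}, with {\bf modulus} $\mu$, if it is isomorphic to $P(\mu)$ with $\mu \neq 0,1,\nu,\infty$. This is an open condition in families.

For $\alpha \in (0,1)^4$, a surface is {\bf $\alpha$-semistable} if every section $s$ satisfies
\[
\sigma_\alpha(s) := s^2 + \sum_{i=1}^4 \pm\alpha_i \geq 0,
\]
where the sign is negative exactly when $s$ contains the $i$-th marked point. We write $\frac12$ for the constant weight. On a general surface, a constant section contains at most one marked point and a section of degree one contains at most three. So a general surface is $\alpha$-semistable if and only if
\begin{equation} \label{weights}
\alpha_i \leq \sum_{j \neq i} \alpha_j \leq 2+\alpha_i \qquad (i=1,\dots,4).
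\end{equation}
In particular, it is $\frac12$-semistable.

Near a marked fiber, let $t$ be a parameter on the base and $z$ a fiber coordinate vanishing at the marked point. The elementary transformation replaces $z$ by $t/z$ and marks the zero of the new coordinate. Let $\mr{E}$ denote this operation performed over $0$ and $\infty$. It turns $\sigma_\alpha$ into $\sigma_{\alpha^*}$, where $\alpha^* := (1-\alpha_1,\alpha_2,\alpha_3,1-\alpha_4)$. On a general $P(\mu)$, it is the map $z \mapsto y/z$, where $y$ is the coordinate on the base. Hence $\mr{E}(P(\mu)) = P(\nu/\mu)$.

The next lemma expresses the familiar description of four-point parabolic bundles by a line with four doubled points (cf.~\cite{ArLy}).

\begin{lemma} \label{moduli}
\
\begin{itemize}
\item[(i)] If $\alpha$ satisfies \eqref{weights}, then $B \times \mbP^1$ is covered by open sets carrying families of $\alpha$-semistable surfaces whose member at $(\nu,\mu)$ is $P(\mu)$ whenever $\mu \neq 0,1,\nu,\infty$.
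\item[(ii)] For a family of $\frac12$-semistable surfaces over an integral variety $T$ with general generic member, the modulus extends to a morphism $T \to \mbP^1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each value $\mu \in \{0,1,\infty\}$ corresponds to a partition $\{i,j\} \sqcup \{i',j'\}$ of the indices, and is attained by letting either pair of points collide. Say $\alpha_i+\alpha_j \leq \alpha_{i'}+\alpha_{j'}$. On the product, fix three distinct marked points and let the $i$-th move onto the $j$-th. The only new condition for semistability is the inequality just assumed. The case $\mu=\nu$ is reduced to the case $\mu=1$ by $\mr{E}$.

(ii) Each member is some $\mbF_a$ with $a$ even. Semistability gives $a \leq 2$. If $a=2$, it also shows that the negative section avoids the marked points, and then $\mr{E}$ turns this member into a product. Since $\mu \mapsto \nu/\mu$ is an automorphism, we may assume that the family is a product near the point considered. By semistability, no three marked points have the same fiber coordinate. Their cross-ratio is thus a morphism to $\mbP^1$.
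\end{proof}

Now fix even integers $b_i$ and signs $\epsilon_i$ such that $w_i := b_i + \frac{\epsilon_i}{2}$ lies in $(0,p)$. Let $P'$ be a surface over $(\mbP^1;0,1,\nu^p,\infty)$, and pull it back along $F : y \mapsto y^p$. At the $i$-th marked fiber, replace the pulled-back coordinate $z$ by $(z/t^{b_i})^{\epsilon_i}$, and mark the zero of the new coordinate. The result is a surface $\mr{V}(P')$ over $(\mbP^1;0,1,\nu,\infty)$. It does not depend on the coordinates, since the germ $z=0$ is well defined modulo $t^p$.

\begin{prop} \label{ver}
Suppose that $P'$ and $\mr{V}(P')$ are both general for some $P'$, over some extension of $k$. Then there is a morphism $R : B \times \mbP^1 \to \mbP^1$ such that $\mr{V}(P(\mu))$ has modulus $R(\nu,\mu)$ whenever $P(\mu)$ and $\mr{V}(P(\mu))$ are general.
\end{prop}

\begin{proof}
Put $\alpha_i := w_i/p$. We claim that, for any $P'$, the surface $\mr{V}(P')$ is $\frac12$-semistable if and only if $P'$ is $\alpha$-semistable.

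Let $s$ be a section of $F^*P'$, and let $c_i \in [0,\infty]$ be its order of contact with $z=0$ at the $i$-th marked fiber. Dividing $z$ by $t$ lowers $s^2$ by $1$ if $s$ passes through $z=t=0$, and raises it by $1$ otherwise. Hence the transform $\tilde{s}$ of $s$ in $\mr{V}(P')$ satisfies
\[
\sigma_{1/2}(\tilde{s}) = s^2 + \sum_i \big(w_i - 2\min(c_i,w_i)\big).
\]
If $s=F^*s'$, then each $c_i$ is $0$ or at least $p$, and the right-hand side equals $p\,\sigma_\alpha(s')$. Otherwise, the derivative of $s$ is nonzero, so $s^2 \geq 2 + \sum_i(c_i-1)$. The right-hand side is then at least $\sum_i |w_i-c_i| - 2$, which is nonnegative because $w_i \in \frac12+\mbZ$. This proves the claim.

The hypothesis and the claim show that $\alpha$ satisfies \eqref{weights}. Pull back the families of Lemma \ref{moduli}, (i), along $\nu \mapsto \nu^p$, and apply $\mr{V}$. The resulting families are $\frac12$-semistable by the claim and generically general by hypothesis. Lemma \ref{moduli}, (ii), gives local morphisms to $\mbP^1$. They agree generically, so they glue.
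\end{proof}

\subsection{The curve of cross-ratios}

Fix $\rho \in \Xi_N^4$ and take $e_i := e^{(N)}(\rho_i)$. Let $\kappa$ be an algebraic closure of $k(\lambda)$, and let $S_N$ be the set of opers of radii $\rho$ on $(\mbP^1_\kappa; 0,1,\lambda,\infty)$. We assume that $S_N \neq \emptyset$. The dominating components of $\Dor_{N,\rho,0,4}$ correspond to the orbits of $\mr{Aut}(\kappa/k(\lambda))$ on the finite set $S_N$.

A point $c \in \{0,1,\infty\}$ of $\Mb_{0,4}$ determines a partition $\{i,j\} \sqcup \{i',j'\}$. Let $\Sigma_c$ be the set of integers $e^{(N)}(\xi)$ for which $(\rho_i,\rho_j,\xi)$ and $(\rho_{i'},\rho_{j'},\xi)$ are balanced. Its elements are odd and prime to $p$. Theorem \ref{input} gives $\sharp S_N = \sharp\Sigma_c$.

We shall use the following result on tame admissible covers of pointed nodal curves (cf.~\cite{Wew}). Suppose given a deformation of the target over $k[\![\tau]\!]$ and, for each node of the source with ramification index $e$, an $e$-th root of the smoothing parameter of its image. Then the cover deforms, and these roots are the smoothing parameters of the source.

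\begin{lemma} \label{cusp}
The surface of each oper in $S_N$ is general. For each $c \in \{0,1,\infty\}$, the moduli of these surfaces lie in the completion of $k(\lambda)$ at $c$ and specialize to $c$. Their orders of contact with $c$ are the elements of $\Sigma_c$, each occurring once.
\end{lemma}

\begin{proof}
Let $e \in \Sigma_c$. By Theorem \ref{input}, (iii), and Lemma \ref{cover}, there are three-point covers with indices $(e_i,e_j,e)$ and $(e_{i'},e_{j'},e)$. For such a cover of degree $n$, the indices sum to $2n+1$, so the three points have distinct images. Join the two sources at the points of index $e$, and join the two targets at their images. At every other point above the node, attach a line mapping isomorphically to the opposite component. This is a tame admissible cover of genus $0$.

Deform it with parameter $\tau^e$ at the node of the target and $\tau$ at the distinguished node of the source. The generic fiber is a cover with indices $e_1,\dots,e_4$. The cross-ratio of its marked points meets $c$ to order $1$, so $k(\!(\tau)\!)$ is the completion of $k(\lambda)$ at $c$. The cross-ratio $\mu$ of their images meets $c$ to order $e$. As $0<e<q$, we have $\mu \neq 0,1,\lambda^q,\infty$.

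The set $S_N$ does not change when $\kappa$ is enlarged. We have found $\sharp\Sigma_c$ of its elements with distinct moduli, and hence all of them.
\end{proof}

Let $H_N \subseteq \mbP^1_\lambda \times \mbP^1_\mu$ be the reduced closure of the points $(\lambda,\mu)$, where $\mu$ runs over these moduli. The modulus is an injective and Galois-equivariant function on $S_N$. So the components of $H_N$ correspond to the dominating components of $\Dor_{N,\rho,0,4}$.

\begin{prop} \label{transverse}
The vector $\partial/\partial\lambda$ is not tangent to $H_N$ at any point over $B$. In particular, $H_N$ is smooth at these points.
\end{prop}

\begin{proof}
First, let $N=1$. Replacing every $e_i$ by $p-e_i$ performs elementary transformations at all four marked points of the surface. Each of the pairs $\{0,\infty\}$ and $\{1,\nu\}$ acts by $\mu \mapsto \nu/\mu$, because double transpositions preserve cross-ratios. So $H_1$ is unchanged, and we may assume that $\sum_i e_i = 2n+2 \leq 2p$.

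Consider the proper $B$-scheme $G$ of pencils of binary forms of degree $n$ containing, for each $i$, a member that vanishes to order at least $e_i$ at $x_i$. Since $n<p$, the Wronskian of such a pencil is nonzero. It has degree $2n-2 = \sum_i(e_i-1)$, so the pencil has no base point and defines a cover $\phi$.

If $\phi(x_i)=\phi(x_j)$, then $e_i+e_j \leq n$, and this inequality fails for the complementary pair. No three values coincide, since each $e_i \leq n$. Thus the cross-ratio of the $\phi(x_i)$ is a morphism $\mu : G \to \mbP^1$. It determines these four values up to $\PGL_2$, also to first order.

Two covers $u/v$ and $u'/v'$ with the same $x_i$ and the same values are equal, because the form $uv'-u'v$ of degree $2n$ has $2n+2$ zeros. Next, take a first-order deformation $(\dot\lambda,\dot\phi)$ that fixes the four values. The section $\dot\phi$ of $\phi^*T_{\mbP^1} \cong \mcO(2n)$ vanishes to order at least $e_i$ at $x_i$ for $i \neq 3$, and $\dot\phi \equiv -\dot\lambda\,\phi'$ modulo $(x-\lambda)^{e_3}$. It has at least $2n+1$ zeros, so $\dot\phi=0$, and then $\dot\lambda=0$.

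Hence $(\lambda,\mu) : G \to B \times \mbP^1$ is a closed immersion, and $d\mu$ is injective on tangent spaces. The image contains $H_1|_B$ by Lemma \ref{cover}. This settles the case $N=1$.

To pass from $N$ to $N+1$, write $e^{(N+1)}(\rho_i) = qb_i + \epsilon_i\, e^{(N)}(\rho_i)$ with $\epsilon_i = \pm1$. Then $b_i$ is even and $0<b_i+\frac{\epsilon_i}{2}<p$. If $\phi$ is a chart of level $N+1$ at $x_i$ and $t$ is a parameter on $X^{(N)}$, then $(\phi/t^{b_i})^{\epsilon_i}$ is a chart of level $N$. So level reduction acts on surfaces as $\mr{V}$, with $\nu=\lambda^q$. By Lemma \ref{cusp} and Proposition \ref{ver}, the endomorphism
\[
(\lambda,\mu) \longmapsto (\lambda, R(\lambda^q,\mu))
\]
of $B \times \mbP^1$ maps $H_{N+1}|_B$ into $H_N$. Its differential sends $\partial/\partial\lambda$ to $\partial/\partial\lambda$, which completes the induction.
\end{proof}

\subsection{The cases $(g,r) = (0,4)$ and $(1,1)$}

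\begin{prop} \label{04}
At most one component of $\Dor_{N,\rho,0,4}$ dominates $\Mb_{0,4}$.
\end{prop}

\begin{proof}
Suppose that $H_N$ has two distinct components $C_1$ and $C_2$. Let $m_a$ and $h_a$ be the degrees of $C_a$ over $\mbP^1_\lambda$ and $\mbP^1_\mu$. By Lemma \ref{cusp}, the branches of $C_a$ over $c$ are graphs through $(c,c)$. Their orders form a set $\Sigma_{a,c} \subseteq \Sigma_c$ with $m_a$ elements, and $\Sigma_{1,c} \cap \Sigma_{2,c} = \emptyset$. Put
\[
I_{ab} := \sum_{c \in \{0,1,\infty\}} \ \sum_{e \in \Sigma_{a,c}} \ \sum_{e' \in \Sigma_{b,c}} \min(e,e').
\]
Branches of orders $e \neq e'$ meet with multiplicity $\min(e,e')$. By Proposition \ref{transverse}, the two components do not meet over $B$. Hence $I_{12} = C_1 \cdot C_2 = m_1h_2+m_2h_1$.

The $\lambda$-derivatives of local equations of $C_a$ form a section of $(\mcO(C_a) \otimes \mr{pr}_\lambda^*\Omega_{\mbP^1})|_{C_a}$, a line bundle of degree $2m_ah_a-2m_a$. By Proposition \ref{transverse}, this section has no zero over $B$. On the branch of order $e$ at $c$, it vanishes to order $e-1+\sum_{e' \in \Sigma_{a,c} \setminus \{e\}}\min(e,e')$, since $p \nmid e$. Summing over the $3m_a$ branches gives $I_{aa} = 2m_ah_a+m_a$. Therefore
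\begin{equation} \label{energy}
\frac{I_{11}}{m_1^2} - \frac{2I_{12}}{m_1m_2} + \frac{I_{22}}{m_2^2} = \frac{1}{m_1}+\frac{1}{m_2}.
\end{equation}

Now fix $c$. Let $\gamma_e$ be $1/m_1$ on $\Sigma_{1,c}$, $-1/m_2$ on $\Sigma_{2,c}$, and $0$ elsewhere, and put $\Gamma_l := \sum_{e \geq l}\gamma_e$. The contribution of $c$ to the left-hand side of \eqref{energy} is
\[
\sum_{e,e'}\gamma_e\gamma_{e'}\min(e,e') = \sum_{l \geq 1}\Gamma_l^2 \geq \frac12\sum_{e \text{ odd}}(\Gamma_e-\Gamma_{e+1})^2 = \frac12\left(\frac{1}{m_1}+\frac{1}{m_2}\right).
\]
There are three values of $c$, so this contradicts \eqref{energy}.
\end{proof}

\begin{prop} \label{11}
At most one component of $\Dor_{N,\rho,1,1}$ dominates $\Mb_{1,1}$.
\end{prop}

\begin{proof}
By Theorem \ref{input}, an oper on the nodal curve is determined by its radius at the node, so it is fixed by the involution $\iota = [-1]$. An automorphism of a finite \'etale cover of a connected base is trivial if it is trivial on one fiber. Hence $\iota$ fixes every oper on the generic Legendre curve $y^2=x(x-1)(x-\lambda)$ over $\kappa$.

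Let $K$ be the function field of this curve, and let $\phi \in K$ represent an oper. Then $\iota\phi = \gamma\phi$ for some $\gamma \in \PGL_2(K^q)$. The stabilizer of $\phi$ is trivial, because $\phi$ has degree $q>2$ over $K^q$. So $\gamma$ is a cocycle for $\mr{Gal}(K^q/\kappa(x)^q)$, and it is a coboundary by Tsen's theorem. We may thus take $\phi \in \kappa(x)$.

Pull-back along the double cover multiplies exponents by ramification indices. By Proposition \ref{dict}, it therefore gives a Galois-equivariant surjection from the opers of radii $(\frac14,\frac14,\frac14,\frac{\rho}{2})$ on $(\mbP^1_\kappa;0,1,\lambda,\infty)$ onto the opers of radius $\rho$ on the Legendre curve. Now apply Proposition \ref{04}.
\end{proof}

\subsection{The case of general $(g,r)$}

Define the {\bf digits} of $\xi \in \Xi_N$ to be $\frac12(e^{(1)}(\xi)-1)$ for $j=1$, and $\lfloor e^{(j)}(\xi)/p^{j-1}\rfloor$ for $2 \leq j \leq N$. Put $M_1 := p-2$ and $M_j := 2p-2$ for $j \geq 2$. For integers $b,c \in [0,M_j/2]$, consider the nonempty interval of integers
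\[
J_j(b,c) := \big[\,|b-c|,\ \min(b+c,\,M_j-b-c)\,\big].
\]
The condition $a \in J_j(b,c)$ is symmetric in $a,b,c$. The following lemma was suggested by a similar factorization for representations of cyclic $p$-groups (cf.~\cite{EtOs}).

\begin{lemma} \label{digits}
The digits identify $\Xi_N$ with $\prod_j (\mbZ \cap [0,M_j/2])$. A triple is balanced if and only if, for every $j$, its $j$-th digits $a_1,a_2,a_3$ satisfy $a_1 \in J_j(a_2,a_3)$.
\end{lemma}

\begin{proof}
The assertions concerning $j=1$ are clear. For $j \geq 2$ and a radius $\xi$ with $j$-th digit $a$, we have
\[
v := \frac{e^{(j)}(\xi)}{p^{j-1}} = a+\frac12+(-1)^a u, \qquad \text{where } u := \frac{e^{(j-1)}(\xi)}{p^{j-1}}-\frac12.
\]
This gives the first assertion.

Suppose that a triple satisfies the inequalities of level $j-1$. They say that $\sum_i\epsilon_iu_i<\frac12$ for the four choices of signs with product $1$. These four sums add up to $0$, so each exceeds $-\frac32$. Thus $|\sum_i\epsilon_iu_i + \frac12\epsilon_1\epsilon_2\epsilon_3|<1$ for all choices of signs.

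For $A := a_1-a_2-a_3$, it follows that $v_1-v_2-v_3$ is at distance $<1$ from the odd member of $\{A-1,A\}$. So it is negative exactly when $A \leq 0$. For $A := a_1+a_2+a_3$, likewise, $v_1+v_2+v_3$ is at distance $<1$ from the odd member of $\{A+1,A+2\}$. So it is $<2p$ exactly when $A \leq 2p-2$.
\end{proof}

\begin{thm}[cf.~Theorem \ref{ThB}, (ii)] \label{main}
At most one irreducible component of $\Dor_{N,\rho,g,r}$ dominates $\Mb_{g,r}$. If this stack is nonempty and $\Pi$ has finite fibers, then it is irreducible.
\end{thm}

\begin{proof}
The second assertion follows from the first, since every component has dimension $d := 3g-3+r$. We prove the first by induction on $d$. By Theorem \ref{input}, (iii), and Propositions \ref{04} and \ref{11}, we may assume that $d \geq 2$.

By Theorem \ref{input}, (i), the components are disjoint, and a component dominates if and only if it meets the fiber over any chosen totally degenerate curve. An oper on such a curve is an assignment of radii to the nodes that is balanced on each three-pointed line. The induction hypothesis and Theorem \ref{input}, (ii), give the following.
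\begin{itemize}
\item[$(*)$] Fix a clutching morphism creating one node, and a radius $\xi$. All opers on totally degenerate curves in its image that have radius $\xi$ at this node lie on one component.
\end{itemize}
Indeed, they lie in the image of the product of the dominating components of the factors, and this product is irreducible.

Suppose that $g \geq 1$. Choose a totally degenerate curve with a tail that is a nodal curve of genus one. The triple $(\xi,\frac14,\frac14)$ is balanced for every $\xi$, because $2e^{(j)}(\frac14) = p^j \pm 1$ and $e^{(j)}(\xi) \leq p^j-2$. So we may change the radius at the self-node of the tail to $\frac14$. By $(*)$ for the attaching node, this does not change the component. By $(*)$ for the self-node, all the resulting opers lie on one component.

Suppose that $g=0$, so that $r \geq 5$. For a list $L$ of at least two radii, let $A(L)$ be the set of $\xi$ such that the generic pointed line carries an oper of radii $(\xi,L)$. This set does not depend on the order of $L$, and it may be computed on any totally degenerate curve. Setting $A(\gamma) := \{\gamma\}$ for a single radius, we find that $\xi \in A(\gamma,L)$ if and only if $(\xi,\gamma,\eta)$ is balanced for some $\eta \in A(L)$. The left end of $J_j(b,c)$ moves in unit steps with $b$. So Lemma \ref{digits} and induction on the length of $L$ show that $A(L)$ is a product of intervals $A_j(L)$.

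For $\xi \in A(\rho_1,\rho_2) \cap A(\rho_3,\dots,\rho_r)$, let $Z_\xi$ be the component given by $(*)$ for the node that splits off the first two points. Every dominating component is some $Z_\xi$. As $\xi$ ranges over a product of intervals, it suffices to prove $Z_\xi = Z_{\xi'}$ when $\xi$ and $\xi'$ differ only in the $j$-th digit, with values $a$ and $a+1$.

If $c=0$ or $2c=M_j$, then $J_j(b,c)$ is a single point for every $b$. Since $A_j(\rho_3,\dots,\rho_r)$ contains two points, one of these radii, say $\rho_3$, has $j$-th digit $c$ with $0<2c<M_j$. Then $J_j(a,c)$ and $J_j(a+1,c)$ both contain $\max(c-a,\,a+1-c)$. Each of them also meets $A_j(\rho_4,\dots,\rho_r)$. Three intervals that meet pairwise have a common point. The other digits of $\xi$ and $\xi'$ agree, so there is $\eta \in A(\rho_4,\dots,\rho_r)$ for which both $(\xi,\rho_3,\eta)$ and $(\xi',\rho_3,\eta)$ are balanced. Applying $(*)$ to $\eta$ and the node that splits off the first three points, we obtain $Z_\xi=Z_{\xi'}$.
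\end{proof}

\section{The nilpotent locus of level one} \label{S5}

This section proves Theorem \ref{ThB}, (i), independently of the preceding ones. Put $d := 3g-3+r$ and $\mcQ := f_*(\omega^{\otimes 2}(D))$, where $f$ is the universal curve over $\Mb_{g,r}$, $\omega$ is its dualizing sheaf, and $D$ is the divisor of marked points. This bundle of rank $d$ is the logarithmic cotangent bundle of $\Mb_{g,r}$. We quote two facts.

\begin{itemize}
\item[(a)] The stack of all $\PGL_2$-opers of level one and radii $\rho$ is a $\mcQ$-torsor over $\Mb_{g,r}$, and its closed substack $\Nil_{1,\rho,g,r}$ is finite and flat over $\Mb_{g,r}$ (cf.~\cite[Chapter II]{Moc2}, \cite[Theorems A and 3.39]{Wak3}). In particular, $\Pi$ is finite for $N=1$.
\item[(b)] With $B_{2g}$ the Bernoulli number, we have
\[
(-1)^d\int_{\Mb_{g,r}} c_d(\mcQ) = (-1)^r\,\frac{(2g-1)\,(2g-3+r)!}{(2g)!}\,B_{2g} \neq 0.
\]
Over $\mathbb{C}$, the left-hand side is the orbifold Euler characteristic of $\mathcal{M}_{g,r}$, and this is the Harer--Zagier formula (cf.~\cite{HaZa}, \cite{GLN}). The number is the same over $k$, because $\Mb_{g,r}$ is smooth and proper over $\mbZ$ and $\mcQ$ is defined over $\mbZ$.
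\end{itemize}

\begin{thm}[cf.~Theorem \ref{ThB}, (i)] \label{nilp}
Any two irreducible components of $\Nil_{1,\rho,g,r}$ intersect.
\end{thm}

\begin{proof}
By (a), any two components $Y_1$ and $Y_2$ are finite and surjective over $\Mb_{g,r}$. So some reduced irreducible component $T$ of $Y_1 \times_{\Mb_{g,r}} Y_2$ has a finite surjective projection $\pi : T \to \Mb_{g,r}$. The two opers over $T$ differ by a section of $\pi^*\mcQ$. By (b),
\[
\int_T c_d(\pi^*\mcQ) = \deg(\pi)\int_{\Mb_{g,r}} c_d(\mcQ) \neq 0,
\]
so this section has a zero. There the two opers coincide, which gives a point of $Y_1 \cap Y_2$.
\end{proof}

\end{document}
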